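\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE PACH--S\'ANDOR THEOREM\\ ON INFINITE MULTIPLICATIVE SIDON SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pach and S\'andor showed that $\liminf\limits_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{3/4}/(\log n)^3}$ is bounded from above for infinite multiplicative Sidon sets $A$, and that it can be positive. We give short proofs of their quantitative results, with better constants. The only outside tools are the prime number theorem and Bertrand's postulate.
\end{abstract}

\section{Introduction}

For real $x>0$ let $[x]$ be the set of positive integers not exceeding $x$. For $A,U,V\subseteq\mathbb{Z}^+$ we write $A(x)=A\cap[x]$ and $UV=\{uv:u\in U,\ v\in V\}$.

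We say that $A\subseteq\mathbb{Z}^+$ is a {\it multiplicative Sidon set} if $ab=cd$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. Erd\H{o}s \cite{ep38,ep69} proved that the largest such subset of $[n]$ has $\pi(n)+\Theta(n^{3/4}/(\log n)^{3/2})$ elements. For longer products see \cite{pach}, for the number of multiplicative Sidon sets see \cite{lp}, and for their gaps see \cite{dmt}.

Pach and S\'andor \cite{ps} found that the excess over $\pi(n)$ which one infinite set can maintain for all large $n$ has the smaller order $n^{3/4}/(\log n)^3$. We prove their results in the following form.

\begin{theorem}\label{upper}
If a multiplicative Sidon set $A$ satisfies
$$\limsup_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{3/4}/(\log n)^3}>16000,
\qquad\text{then}\qquad
\liminf_{n\to\infty}\frac{|A(n)|-\pi(n)}{n/(\log n)^{19}}=-\infty.$$
\end{theorem}

\noindent
This contains Theorem 1 of \cite{ps}, which assumes that the upper limit is at least $73643$ and concludes that the lower limit, with $48$ in place of $19$, is negative. Since the conclusion gives $|A(n)|<\pi(n)$ infinitely often, we obtain:

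\begin{corollary}
Every multiplicative Sidon set $A$ satisfies
$$\liminf_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{3/4}/(\log n)^3}\le 16000.$$
\end{corollary}

\begin{theorem}\label{lower}
Some multiplicative Sidon set $A$ satisfies
$$\liminf_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{3/4}/(\log n)^3}\ge\frac1{144}.$$
\end{theorem}

\noindent
The constant in Theorem 3 of \cite{ps} is $1/196608$.

The method of splitting integers into two factors and counting the edges of a $C_4$-free graph is due to Erd\H{o}s \cite{ep38,ep69}. From \cite{ps}, the only earlier proof we know of, we take the two critical classes of integers (types II and III below), the link between type II and the primes missing from $A$, and the quadratic form used in the construction. The simplification has three main sources.
\begin{itemize}
\item We discard the integers having a divisor between roughly $n^{1/4}$ and $n^{1/2}$. In \cite{ps} this range starts at $n^{1/3}$, and the remaining integers need five cases and four subcases. With the wider range, one greedy step describes them.
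\item We prove one unconditional inequality, \eqref{main}, and apply it twice. This replaces the search for missing primes through the degree sequence of a graph.
\item Type III is counted by the same lemma as the other types, with one dyadic parameter. This replaces a three-parameter family of edge-coloured graphs.
\end{itemize}

\section{Proofs}

If $A$ is a multiplicative Sidon set, then the identity $(uv)(u'v')=(uv')(u'v)$ shows that
\begin{equation}\label{rect}
\text{for $v\ne v'$ there is at most one $u$ with $uv,uv'\in A$.}
\end{equation}
The first lemma is the standard bound for $C_4$-free graphs (see \cite{ep38,kst}).

\begin{lemma}\label{count}
If $A$ is a multiplicative Sidon set and $U,V\subseteq\mathbb{Z}^+$ are finite, then
$$|A\cap UV|\le |U|+|V|\sqrt{|U|}.$$
\end{lemma}

\begin{proof}
For $u\in U$ let $d_u$ be the number of $v\in V$ with $uv\in A$. We may delete every $u$ with $d_u=0$. By \eqref{rect} we have $\sum(d_u-1)^2\le\sum d_u(d_u-1)\le|V|^2$, so the Cauchy--Schwarz inequality gives $\sum(d_u-1)\le|V|\sqrt{|U|}$. Finally, $|A\cap UV|\le\sum d_u$.
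\end{proof}

From now on $n$ is large, and
$$N=n^{1/4},\qquad L=(\log n)^5,\qquad w=N^3/L,\qquad z=N^2/L^2,\qquad X=n/z=N^2L^2.$$

\begin{lemma}\label{types}
Every $a\in[n]$ is of at least one of the following types:
\begin{itemize}
\item[\rm I.] $a=uv$, where $v\le z$, and either $u\le w$ or $u$ is a prime;
\item[\rm II.] $a=pm$, where $p\le X$ is a prime and $1<m\le X$;
\item[\rm III.] $a=dp_1p_2p_3p_4$, where $d\in\mathbb{Z}^+$ and $p_1\ge p_2\ge p_3\ge p_4>N/L^3$ are primes.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $a$ is not of type I. Then $a>w$, and no divisor of $a$ lies in the interval $[a/w,z]$. Write $a=p_1\cdots p_s$ with primes $p_1\ge\dots\ge p_s$. We also have $a/p_1>z$, since otherwise $u=p_1$ would give type I. If $p_1>z$, then $p_1$ and $a/p_1$ both lie in $(z,X)$, so $a$ is of type II.

Otherwise $p_1<a/w\le NL$. Then $p_1p_2<N^2L^2\le w$, so $p_3\cdots p_s>a/w$. Take the least $k$ with $p_3\cdots p_k\ge a/w$; here $k\ge4$ because $p_3<a/w$. This divisor must exceed $z$, whereas $p_3\cdots p_{k-1}<NL$. Hence $p_4\ge p_k>z/(NL)=N/L^3$, and $a$ is of type III.
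\end{proof}

\noindent
{\bf Proof of Theorem \ref{upper}.}
Let $B$ be the set of primes not in $A$, and put $\beta(n)=|B\cap(n/2,n]|$. We claim that for large $n$
\begin{equation}\label{main}
|A(n)|-\pi(n)+\beta(n)\le |B(X)|\sqrt X+16000\,\frac{n^{3/4}}{(\log n)^3}.
\end{equation}

Let us first deduce the theorem. If its conclusion fails, then $\pi(n)-|A(n)|\le Cn/(\log n)^{19}$ for some $C$ and all large $n$. As $|B(X)|\sqrt X\le X^{3/2}=n^{3/4}(\log n)^{15}$, inequality \eqref{main} gives $\beta(n)=O(n/(\log n)^{19})$. Summing over powers of two, we get $|B(x)|=O(x/(\log x)^{19})$. Hence $|B(X)|\sqrt X=O(n^{3/4}/(\log n)^4)$, and a second application of \eqref{main} shows that the upper limit in the theorem is at most $16000$.

To prove \eqref{main}, we count the elements of $A(n)$ of each type.

\medskip
\underline{Type I.}
If $u>n/2$, then $v=1$ and $u\in A$. So $u$ belongs to the set $W$ consisting of $[w]$ and the primes up to $n$ outside $B\cap(n/2,n]$. For $0\le j\le\log_2n$ let $W_j=W\cap[2^j,2^{j+1})$, so that $|W_j|\le2^j$. If $u\in W_j$, then $v^2\le z\cdot n/2^j=w^2/2^j$. By Lemma~\ref{count} with $V=[w/2^{j/2}]$, there are at most $|W_j|+w$ such elements. Thus type I contributes at most
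\begin{equation}\label{one}
|W|+(1+\log_2n)w\le\pi(n)-\beta(n)+O\left(\frac{n^{3/4}}{(\log n)^4}\right).
\end{equation}

\underline{Type II.}
For each $m>1$ there is at most one prime $p\in A$ with $pm\in A$, since two such primes would violate \eqref{rect} with $u=1$ and $u=m$. So at most $X$ elements have $p\in A$. For those with $p\in B$ we use Lemma~\ref{count} with $U=[X]$ and $V=B(X)$. Thus type II contributes at most
\begin{equation}\label{two}
2X+|B(X)|\sqrt X.
\end{equation}

\underline{Type III.}
Put $u=dp_1p_2$ and $v=p_3p_4$. As $N^2/L^6<v\le N^2$, there is an integer $j\ge1$ such that $4^{-j}N^2<v\le4^{1-j}N^2$, and it satisfies $2^j<2L^3$. Let $U_j$ and $V_j$ be the sets of those $u$ and $v$ that occur with a given $j$. The inequalities
$$4^{-j}N^2<v\le p_3^2\le p_2^2\le u/d\le u<4^jN^2$$
show that $d<16^j$ and that $p_2$ and $p_3$ lie in $I_j=(2^{-j}N,2^jN]$.

The interval $I_j$ is a union of $2j$ intervals $(t,2t]$ with $\log t\sim\log N$. By the prime number theorem, the sum of $1/p$ over the primes in any one of these is at most $(1+o(1))/\log N$. Also, for every $y>0$, the number of primes $q$ with $N/L^3<q\le y$ is at most $(1+o(1))y/\log N$. These bounds are uniform in $j$, $t$ and $y$. So for every $x>0$, the number of products $pq\le x$ of primes $p\in I_j$ and $q>N/L^3$ is at most
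$$\sum_{p\in I_j}\frac{(1+o(1))x}{p\log N}\le\frac{3jx}{(\log N)^2}.$$
We apply this to $p_3p_4$ and to $p_2p_1$. With $M=N/\log N$, and using $1+j\log16\le4j$, we get
$$|V_j|\le12j\,4^{-j}M^2,\qquad |U_j|\le\sum_{d<16^j}\frac{3j\,4^jM^2}{d}\le12j^2\,4^jM^2.$$
Also $\sum_j|U_j|=O(N^2L^6)$, since trivially $|U_j|\le4^jN^2$. Now $\sum_{j\ge1}j^22^{-j}=6$ and $M^3=64n^{3/4}/(\log n)^3$, so by Lemma~\ref{count} type III contributes at most
\begin{equation}\label{three}
O(N^2L^6)+12^{3/2}M^3\sum_{j\ge1}\frac{j^2}{2^j}\le15963\,\frac{n^{3/4}}{(\log n)^3}.
\end{equation}
Adding \eqref{one}, \eqref{two} and \eqref{three} gives \eqref{main}. $\blacksquare$

\bigskip

For Theorem~\ref{lower} we streamline the construction of \cite{ps}. Labelling the primes by small positive integers removes the need for four copies of a field and for any deletions.

\begin{lemma}\label{block}
For every set $P$ of $s\ge4$ primes there is a set $H$ of at least $\binom s4/(6s)$ products of four distinct primes of $P$ with the following properties.
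\begin{itemize}
\item[\rm(i)] Distinct elements of $H$ share at most two prime factors.
\item[\rm(ii)] If each of $g,h,r,t$ is a product of two primes and $gr,gt,hr,ht\in H$, then $g=h$ or $r=t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a prime $q\in(3s,6s]$ and label the elements of $P$ by $1,\dots,s\in\mathbb{F}_q$. For a product $m$ of distinct primes of $P$, let $e_1(m),e_2(m)\in\mathbb{F}_q$ be the first two elementary symmetric functions of their labels. For coprime $g$ and $r$ we have
\begin{equation}\label{sym}
e_2(gr)=e_2(g)+e_2(r)+e_1(g)e_1(r).
\end{equation}
Let $H$ consist of those products of four distinct primes of $P$ on which $e_2$ takes its most frequent value $\alpha$. Then $|H|\ge\binom s4/q$.

If $mp\in H$ with $p$ prime, then $\alpha=e_2(m)+e_1(m)e_1(p)$. Here $e_1(m)\ne0$, since it is a sum of three labels and $q>3s$. So $m$ determines $p$, which proves (i).

In the situation of (ii), identity \eqref{sym} gives
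$$0=e_2(gr)-e_2(gt)-e_2(hr)+e_2(ht)=(e_1(g)-e_1(h))(e_1(r)-e_1(t)).$$
By symmetry we may assume $e_1(g)=e_1(h)$. Then $e_2(gr)=e_2(hr)$ yields $e_2(g)=e_2(h)$. A pair of labels is determined by its sum and product, so $g=h$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{lower}.}
For each large $k$, apply Lemma~\ref{block} to the set $P_k$ of primes in $(2^{k-1},2^k]$, and call the resulting set $H_k$. Let $A$ be the union of the sets $H_k$ and the set of all primes. By (i), distinct elements of $A$ share at most two prime factors.

Suppose that $ab=cd$ with $a,b,c,d\in A$ and $\{a,b\}\ne\{c,d\}$. Then the two pairs are disjoint. The four numbers cannot all be primes, so we may assume $a\in H_k$. As $a\mid cd$, two prime factors of $a$ divide $c$ and the other two divide $d$. Hence $c,d\in H_k$, and
$$a=gr,\qquad c=gt,\qquad d=hr,\qquad b=ht,$$
where each of $g,h,r,t$ is a product of two primes of $P_k$. Thus $b\in H_k$ too, and (ii) gives $a=d$ or $a=c$, a contradiction. So $A$ is a multiplicative Sidon set.

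Given a large $n$, choose $k$ with $n^{1/4}/2<2^k\le n^{1/4}$. Then $H_k\subseteq[n]$, and by the prime number theorem $|P_k|\sim2^{k-1}/\log2^k\ge n^{1/4}/\log n$. Therefore
$$|A(n)|-\pi(n)\ge|H_k|\ge(1+o(1))\frac{|P_k|^3}{144}\ge\left(\frac1{144}+o(1)\right)\frac{n^{3/4}}{(\log n)^3}.\quad\blacksquare$$

\end{document}
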